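\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[The lattice index theorem with optimal threshold]{The lattice index theorem with optimal threshold and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamashita's lattice index theorem identifies the number of positive eigenvalues of a lattice operator with a Riemann--Roch number, for a fixed smooth symbol and all sufficiently fine lattices. We determine, up to a constant factor, how fine the lattice has to be. We also determine exactly which H\"older and Sobolev classes of symbols are allowed. The results hold on every closed prequantized Lagrangian torus bundle.
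\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the range of validity of the lattice version of the Atiyah--Singer index theorem: how small the lattice spacing must be, and how rough the symbol may be.

We begin with the known theorem. Let $B$ be a closed integral affine manifold of dimension $n$, with level-$k$ lattice $B_k$. Let $X=T^*B/(2\pi\Lambda^*)$ be its cotangent torus bundle, and let $L\to X$ be a prequantum line bundle whose Bohr--Sommerfeld points are the lattice points. A matrix-valued function $f(x,\theta)=\sum_m f_m(x)e^{im\cdot\theta}$ on $X$ defines an operator $\phi^k(f)$ on $B_k$, in which $f_m(x)$ is the amplitude for a hop by $m/k$ with midpoint $x$. If $f$ is self-adjoint and invertible, its positive eigenbundle gives a class $[f]\in K^0(X)$.

\begin{thm}[Yamashita {\cite[Theorem 3.1]{Y2}}]\label{thm_Y}
For every smooth, self-adjoint and invertible $f\colon X\to M_N(\C)$ there is an integer $K$ such that, for all $k>K$,
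\begin{equation}\label{eq_index}
\rank E_{>0}(\phi^k(f))=\pi_!\big([L]^{\otimes k}\otimes[f]\big).
\end{equation}
Here $\pi_!\colon K^0(X)\to\Z$ is the spin$^c$ pushforward defined by the symplectic structure.
\end{thm}

The proof in \cite{Y2} passes through formal power series in $1/k$ and leaves $K$ unspecified. In a lattice model, however, $k$ is finite, the gap of the symbol may be small, and the coefficients may vary quickly. So it is natural to ask: {\it for which pairs $(f,k)$ does \eqref{eq_index} hold?}

Related work has concentrated on the Wilson--Dirac operator, whose index formula goes back to Adams \cite{Ad}. Kubota \cite{Ku} and Aoki, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi \cite{A1} proved that formula on the torus by other methods, together with real and family versions. Boundaries are treated in \cite{A2}, and a nonlocal analogue on curved manifolds in \cite{FM}. Explicit spectral gap bounds are known for this particular operator \cite{Ne,Ku}. For general symbols we know of no earlier bound on $K$, and of no earlier result for non-smooth symbols.

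We work on any closed prequantized Lagrangian torus bundle $X^{2n}\to B^n$, with or without a Lagrangian section. The operators $\phi^k(f)$ are defined in Subsection \ref{sub_BS}. In the setting of Theorem \ref{thm_Y}, the three theorems below also hold for the operators exactly as they are defined in \cite{Y2}.

Put $\gap(f)=\|f^{-1}\|_{L^\infty}^{-1}$. Let $\mathcal C^s$ be the H\"older--Zygmund class, which is the usual H\"older class if $s\notin\Z$. Let $\|f\|_{(s)}$ be the supremum of the $H^s$ norms of $f$ on the fibers; it measures the decay of the hopping amplitudes. Finally put
\[
\varepsilon_s(k)=k^{-\min(1/2,\;s-n/2)},\qquad\text{except that }\varepsilon_1(k)=k^{-1/2}\log(2k)\text{ if }n=1 .
\]

\begin{thm}[The effective lattice index theorem]\label{thm_main}
Fix $N$ and $s>n/2$. There is $c>0$ with the following property. Let $k\ge1$, and let $f\colon X\to M_N(\C)$ be continuous, self-adjoint and invertible. Then $\phi^k(f)$ is invertible and \eqref{eq_index} holds, provided that one of the following conditions is satisfied.
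\begin{enumerate}
\item $\big(\|\partial_xf\|_{(s)}+\|f\|_{(s+1)}\big)\,\|f\|_{(s+1)}\le c\,k\gap(f)^2$.
\item $\varepsilon_s(k)\,\|f\|_{\mathcal C^s}\le c\gap(f)$.
\end{enumerate}
\end{thm}

For a symbol of fixed hopping range with $|f|\le1$, condition (1) asks only that $k^{-1}(1+\|\partial_xf\|_\infty)$ be small compared with $\gap(f)^2$. If the gap is fixed, the amplitudes may therefore change by a small fixed amount from each site to the next. They need not have a continuum limit.

\begin{thm}[Optimality of the threshold]\label{thm_sharp}
Fix $N\ge6$ and $s>n/2$. There is $C>0$ such that, for every $k\ge C$ and for each of the conditions {\rm(1)} and {\rm(2)}, some smooth self-adjoint invertible $f$ satisfies the condition with $C$ in place of $c$ and violates \eqref{eq_index}. For condition {\rm(2)} with $s<(n+1)/2$, this is true for every $N\ge1$.
\end{thm}

Thus, for $N\ge6$, the least $K$ that works for all $f$ with $\|f\|_{\mathcal C^s}\|f^{-1}\|_\infty\le A$ has the exact order
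\[
K\asymp A^{\max(2,\;2/(2s-n))}\qquad(A\to\infty),
\]
except that $K\asymp(A\log A)^2$ if $n=s=1$. We do not claim optimality when $N\le5$ and $s\ge(n+1)/2$.

Call a class of symbols {\it admissible} if, for every $N$ and every self-adjoint $f$ in the class with $\gap(f)>0$, formula \eqref{eq_index} holds for all large $k$. For the Sobolev space $H^{s,p}(X)$, both sides of \eqref{eq_index} make sense as soon as $sp\ge2n$, even though $f$ may be discontinuous when $sp=2n$ (Subsection \ref{sub_spaces}).

\begin{thm}[Optimal regularity]\label{thm_reg}
Let $s>0$.
\begin{enumerate}
\item $\mathcal C^s$ is admissible if and only if $s>n/2$.
\item The class of continuous $f$ with $\|f\|_{(s)}<\infty$ is admissible if and only if $s>n/2$.
\item Let $1<p<\infty$ and $sp\ge2n$. Then $H^{s,p}$ is admissible if and only if $s\ge n/2$ and $(s,p)\ne(n/2,4)$.
\end{enumerate}
\end{thm}

For example, in dimension $n=4$ the lattice index theorem holds for all twice continuously differentiable symbols, and it fails for some continuously differentiable ones.

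The proofs use neither star products nor Theorem \ref{thm_Y}. We replace each lattice site by a Gaussian section of $L^k$, whose width is chosen according to the symbol. This identifies $\phi^k(f)$, up to a controlled error, with a Toeplitz operator on the kernel of a spin$^c$ Dirac operator. A comparison of this kind, for fixed smooth symbols on abelian varieties, appears in \cite[Section 5]{Y1}, and Gaussian sections on Lagrangian fibrations appear in \cite{Yo}. The Toeplitz estimates follow ideas of Hawkins \cite{Ha}.

Section \ref{sec_pre} fixes the setting. Section \ref{sec_main} proves a general criterion for \eqref{eq_index}. Section \ref{sec_app} applies it to obtain the positive results, and Section \ref{sec_opt} constructs the counterexamples.

\subsection{Conventions and notations}
\begin{itemize}
\item We write $T^n=(\R/2\pi\Z)^n$ and give it the Haar probability measure.
\item $E_{>0}$ denotes the positive spectral projection. For an invertible operator $A$ we put $\gap(A)=\|A^{-1}\|^{-1}$. The norm of a matrix $a$ is written $|a|$.
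\item Positive constants $C,c$, and those implied by $O(\cdot)$, may depend on the fixed geometric data and on $N,s,p$. They never depend on $k$, on the symbol, or on the parameter $\sigma$ introduced below.
\end{itemize}

\section{Preliminaries}\label{sec_pre}

\subsection{Lattice operators on Lagrangian torus bundles}\label{sub_BS}
Let $(X^{2n},\omega)$ be a closed symplectic manifold, and let $X\to B$ be a fiber bundle with connected Lagrangian fibers. Let $(L,\nabla)$ be a hermitian line bundle with curvature $-i\omega$.

By \cite[Section 2]{Y1}, $B$ is covered by {\it standard charts} $U\subset\R^n$, over which these data become
\[
(U\times T^n,\ dx\wedge d\theta,\ \underline{\C},\ d-ix\cdot d\theta).
\]
A change of standard charts is locally the composition of the cotangent lift of an element of $GL_n(\Z)\ltimes\Z^n$ and a shear
\begin{equation}\label{eq_shear}
\theta'=\theta+\nabla S(x).
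\end{equation}
Under a shear, sections of $L$ are multiplied by $e^{i(x\cdot\nabla S-S)}$.

The lattice $B_k$ is $\frac1k\Z^n$ in every standard chart. The Hilbert space $\mathcal H_k$ is the direct sum, over $b\in B_k$, of the lines of parallel sections of $L^k$ on the fiber over $b$. In a chart it has the orthonormal basis $\psi_b=e^{ikb\cdot\theta}$. Under \eqref{eq_shear} we have $\psi_b=e^{-ikS(b)}\psi'_b$.

\begin{fact}[Andersen \cite{An}; see {\cite[Corollary 6.12]{FFY}}]\label{fact_dim}
For every $k\ge1$ we have $\dim\mathcal H_k=\pi_!([L]^{\otimes k})$.
\end{fact}

For $u=\sum_mu_m(x)e^{im\cdot\theta}$ on $\R^n\times T^n$, let $\phi_0^k(u)$ be the matrix indexed by $\frac1k\Z^n$ with entries
\begin{equation}\label{eq_local}
\phi^k_0(u)(b,b')=u_{k(b-b')}\Big(\frac{b+b'}2\Big).
\end{equation}
Fix a finite cover of $B$ by balls $U_\alpha$, each relatively compact in a standard chart. Fix a smooth partition of unity $\rho_\alpha$ with $\supp\rho_\alpha\subset U_\alpha$. For use in Section \ref{sec_opt}, choose it so that one of the $\rho_\alpha$ equals $1$ on a nonempty open set $V$. Put $f^\alpha=\rho_\alpha f$, regarded as a function on $\R^n\times T^n$. Let $P_\alpha\colon\mathcal H_k\to l^2(\frac1k\Z^n)$ be restriction to $U_\alpha$ followed by extension by zero. We define
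\begin{equation}\label{eq_phi}
\phi^k(f)=\sum_\alpha P_\alpha^*\,\phi^k_0(f^\alpha)\,P_\alpha .
\end{equation}
This map preserves adjoints and satisfies $\phi^k(1)=1$. For each $k$ it is continuous in the supremum norm.

For $X=T^*B/(2\pi\Lambda^*)$ we always use charts in which $\theta$ is the linear fiber coordinate. In this case the operator of \cite{Y2}, which we denote by $\phi^k_{\mathcal U}(f)$, is defined using a cover $\mathcal U$ of $B$ by convex charts. Its $(b,b')$ entry is given by \eqref{eq_local} in any member of $\mathcal U$ containing both points, and is zero if there is no such member. The two definitions differ only in long hops. For a small fixed $r\in(0,1)$, put
\[
R_k(f)=\sum_\alpha\Big(\sum_{y\in\frac1{2k}\Z^n}\ \sum_{|m|>rk}|f^\alpha_m(y)|^2\Big)^{1/2}.
\]

\begin{lem}\label{lem_tail}
If $r$ is small enough, then $\|\phi^k_{\mathcal U}(f)-\phi^k(f)\|\le2R_k(f)$. For general $X$ and $f$ supported over $V$, we have $\|\phi^k(f)\|\ge\|\phi^k_0(f)\|-R_k(f)$.
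\end{lem}
\begin{proof}
Consider the matrices $\phi^k_{\mathcal U}(f^\alpha)$, $P_\alpha^*\phi^k_0(f^\alpha)P_\alpha$ and $\phi^k_0(f^\alpha)$. Each nonzero entry is, up to a phase, some $f^\alpha_m(y)$. Here $y$ is the midpoint and $m/k$ is the velocity of the affine segment joining the two sites, so $(y,m)$ determines the entry. If $y\in\supp\rho_\alpha$ and $|m|\le rk$, the segment lies in $U_\alpha$ and in a member of $\mathcal U$, and the three matrices agree at this entry. The remaining entries are estimated by their $l^2$ norm.
\end{proof}

\subsection{Classes of symbols}\label{sub_spaces}
Put $\|f\|_{(s)}=\max_\alpha\sup_x\|f^\alpha(x,\cdot)\|_{H^s(T^n)}$. Let $\|\partial_xf\|_{(s)}$ be the largest of the Lipschitz constants of the maps $x\mapsto f^\alpha(x,\cdot)\in H^s(T^n)$.

Let $u=\sum_\lambda\Delta_\lambda u$, with $\lambda=1,2,4,\dots$, be a Littlewood--Paley decomposition on $\R^n\times T^n$, where $\Delta_\lambda u$ has frequencies of length at most $\lambda$. We put
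\[
\|f\|_{\mathcal C^s}=\max_\alpha\sup_\lambda\lambda^s\|\Delta_\lambda f^\alpha\|_\infty .
\]
We write $H^{s,p}$ for the Bessel potential spaces. We use their embedding and interpolation properties, Bernstein's inequalities, and the following standard facts \cite{Tr}.
\begin{itemize}
\item For $u\in H^{s,p}$, the numbers $\lambda^s\|\Delta_\lambda u\|_{L^p}$ are at most $C\|u\|_{H^{s,p}}$ and tend to zero.
\item Let $s>0$ and $k_{j+1}\ge2k_j$. If $\|h_j\|_{C^l}\le k_j^{l-s}$ for $l=0$ and for one integer $l>s$, then $\|\sum_jh_j\|_{\mathcal C^s}\le C$.
\end{itemize}

Let $f\in H^{s,p}(X)$ with $sp\ge2n$. Since $s>n/p$, the function $f$ has a trace on every fiber, so $\phi^k(f)$ is defined. Moreover $f$ has vanishing mean oscillation. If $f$ is self-adjoint and $\gap(f)>0$, its averages over balls of small radius are therefore continuous, invertible and mutually homotopic. Following Brezis and Nirenberg \cite{BN}, we define $[f]$ to be their class.

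\subsection{A review of the spin$^c$ Dirac operator}
Give $X$ a metric and an almost complex structure compatible with $k\omega$. Let $D$ be the spin$^c$ Dirac operator on $\Lambda^{0,*}T^*X\otimes L^k$. The Lichnerowicz formula (see \cite[Section 2]{MM}) says that
\begin{equation}\label{eq_Lich}
D^2=\nabla^*\nabla+2\deg-\,n+\mathcal R .
\end{equation}
Here $\deg$ is the degree of forms, and $\mathcal R$ is an endomorphism depending linearly on the curvatures of $X$ and of its canonical bundle. By the Atiyah--Singer theorem \cite{AS}, the index of $D$ twisted by a vector bundle $E$ is $\pi_!([L]^{\otimes k}\otimes[E])$.

\section{The effective lattice index theorem}\label{sec_main}

For a bounded continuous function $u$ on $\R^n\times T^n$, put
\[
\|u\|_{\op}=\sup_{y\in\R^n}\|\phi^k_0(u(\cdot+y,\cdot))\|,\qquad \|u\|_k=\|u\|_\infty+\|u\|_{\op}.
\]
Both norms depend on $k$. They are invariant under all translations, because a translation in $\theta$ conjugates $\phi_0^k(u)$ by a diagonal unitary. By \eqref{eq_local},
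\[
\phi_0^k(e^{i\eta\cdot x}u)=e^{i\eta\cdot x/2}\phi^k_0(u)e^{i\eta\cdot x/2}.
\]
Hence, if $w(x)=\int e^{i\eta\cdot x}d\nu(\eta)$ and $\|w\|_{\mathcal F}$ denotes the total variation of $\nu$, then
\begin{equation}\label{eq_mult}
\|wu\|_{\op}\le\|w\|_{\mathcal F}\|u\|_{\op}.
\end{equation}

Let $0<\sigma\le k^{-1/2}$. For $\zeta=(t,\vartheta)\in\R^{2n}$ put
\[
\tau_\zeta u(x,\theta)=u\big(x+\sigma t,\ \theta+\vartheta/(k\sigma)\big).
\]
The translations with $|\zeta|\le1$ fill a cell of volume about $k^{-n}$, and $\sigma$ determines its shape. We measure the oscillation of $f$ on such cells by
\[
\Omega_{k,\sigma}(f)=\sum_\alpha\Big(\sigma\|f^\alpha\|_k+\sup_{|\zeta|\le1}\|\tau_\zeta f^\alpha-f^\alpha\|_k\Big).
\]

\begin{thm}\label{thm_crit}
There is $c_0>0$, independent of $N$, with the following property. Let $f\colon X\to M_N(\C)$ be continuous, self-adjoint and invertible. Suppose that $\Omega_{k,\sigma}(f)\le c_0\gap(f)$ for some $\sigma\in(0,k^{-1/2}]$. Then $\gap(\phi^k(f))\ge\gap(f)/2$, and \eqref{eq_index} holds.
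\end{thm}

Since $\Omega_{k,\sigma}(f)\ge\sigma\|f\|_\infty\ge\sigma\gap(f)$, the hypothesis implies $\sigma\le c_0$. So we assume throughout this section that $\sigma$ is small. No constant in this section depends on $N$.

\subsection{Gaussian sections}
Fix a Riemannian metric $g$ on $B$. Fix a horizontal distribution on $X$ which has the form $d\theta=A(x)dx$, with $A$ symmetric, in each standard chart. Such a distribution exists: \eqref{eq_shear} replaces $A$ by $A+S''$, so local choices can be averaged with a partition of unity. Give $X$ the metric
\[
\sigma^{-2}g(dx,dx)+k^2\sigma^2g^{-1}(d\theta-A\,dx,\ d\theta-A\,dx).
\]
It is compatible with $k\omega$. In the rescaled coordinates $(t,\vartheta)=(x/\sigma,k\sigma\theta)$ it is the quadratic form
\begin{equation}\label{eq_G}
G_x(t,\vartheta)=t\cdot g(x)t+\big(\vartheta-k\sigma^2A(x)t\big)\cdot g(x)^{-1}\big(\vartheta-k\sigma^2A(x)t\big)
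\end{equation}
on tangent vectors. This form has determinant one. Since $k\sigma^2\le1$, it is uniformly comparable to the Euclidean form, and its derivatives of order $l$ in the rescaled coordinates are $O(\sigma^l)$. The bundle $T^{0,1}X$ is spanned by the components of
\[
\partial_t+iZ\partial_\vartheta,\qquad Z=g-ik\sigma^2A .
\]
Let $D$ be the Dirac operator of this metric, and let $\Pi$ be the projection onto its kernel. We compute $L^2$ norms with the measure $dx\,d\theta/(2\pi)^n$, which is a constant multiple of the Riemannian volume.

\begin{lem}\label{lem_gap}
We have $\|D\xi\|\ge\|\xi\|$ for odd forms $\xi$. Consequently $\ker D$ is even, its dimension is $\dim\mathcal H_k$, and $\|D\xi\|\ge\|(1-\Pi)\xi\|$ for all $\xi$.
\end{lem}
\begin{proof}
Let $R$ be the curvature of $\Lambda^{0,*}T^*X\otimes L^k$, and let $\Lambda R$ be its contraction with $k\omega$. Stokes' theorem for $\langle\nabla\xi,\xi\rangle\wedge\omega^{n-1}$ gives
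\[
\|\nabla^{1,0}\xi\|^2-\|\nabla^{0,1}\xi\|^2=\langle i\Lambda R\,\xi,\xi\rangle=(n+O(\sigma))\|\xi\|^2 .
\]
Hence $\nabla^*\nabla\ge n-O(\sigma)$. By \eqref{eq_Lich}, $D^2\ge2-O(\sigma)$ on odd forms. The nonzero spectra of $D^2$ on even and on odd forms agree. The dimension is given by the index theorem and Fact \ref{fact_dim}.
\end{proof}

In a standard chart, define for $b\in\frac1k\Z^n$ a section of $L^k$ by
\[
e_b=\varphi_b(x)e^{ikb\cdot\theta},\qquad
\varphi_b(x)=\frac{\det g(x)^{1/4}}{(\pi\sigma^2)^{n/4}}\exp\Big(-\frac{(x-b)\cdot Z(x)(x-b)}{2\sigma^2}\Big).
\]
Its norm over a fixed ball around $b$ is $1+O(\sigma)$, and it is exponentially small outside that ball.

The assignment $\psi_b\mapsto e_b$ is independent of the chart up to $O(\sigma)$ in $L^2$. Indeed, it is invariant under integral affine changes. Under a shear, the two sections assigned to $\psi_b$ differ by the factor $e^{ik\Phi}$, where
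\[
\Phi=S(b)-S(x)+(x-b)\cdot\nabla S(x)-\tfrac12(x-b)\cdot S''(x)(x-b)=O(|x-b|^3).
\]
The resulting error is $O(k\sigma^3)=O(\sigma)$.

For each $b\in B_k$, choose one of our charts that contains a ball of fixed small radius around $b$. Cut off $e_b$ to this ball by a smooth function of $x$, and normalize it. Call the result $W\psi_b$.

\begin{lem}\label{lem_W}
The map $W\colon\mathcal H_k\to L^2(X;L^k)$ is an isometry. There is a unitary $\widetilde W\colon\mathcal H_k\to\ker D$ with $\|\widetilde W-W\|\le C\sigma$.
\end{lem}
\begin{proof}
If $W\psi_b$ and $W\psi_{b'}$ have overlapping supports, then both are supported in one chart. There they have the Fourier modes $kb$ and $kb'$ in $\theta$, so they are orthogonal for $b\ne b'$. In a chart, $D$ commutes with translations in $\theta$. Hence the sections $DW\psi_b$ are mutually orthogonal too.

On forms of degree zero, $D=\sqrt2\,\nabla^{0,1}+O(\sigma)$. Put $t=(x-b)/\sigma$. The covariant derivative of $e_b$ along $\partial_t+iZ\partial_\vartheta$ is
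\[
\big((\partial_t+Zt)\varphi_b\big)e^{ikb\cdot\theta}=O\big(\sigma(1+|t|^2)\big)\,e_b .
\]
So $\|DW\psi_b\|\le C\sigma$, and orthogonality gives $\|DW\|\le C\sigma$. By Lemma \ref{lem_gap}, $\|W-\Pi W\|\le C\sigma$. Thus $\Pi W\colon\mathcal H_k\to\ker D$ is an injection between spaces of equal dimension. Let $\widetilde W$ be its polar part.
\end{proof}

\begin{prop}\label{prop_comp}
For continuous $f$ we have $\|\phi^k(f)-W^*fW\|\le C\,\Omega_{k,\sigma}(f)$.
\end{prop}
\begin{proof}
Fix $\alpha$ and put $u=f^\alpha$. Extend $g$ and $A$ from $U_\alpha$ to $\R^n$, so that they are constant outside a compact set. Define $W_\alpha\colon l^2(\frac1k\Z^n)\to L^2(\R^n\times T^n)$ by $W_\alpha\psi_b=e_b$. Over $\supp\rho_\alpha$, the sections $(W-W_\alpha P_\alpha)\psi_b$ have norm $O(\sigma)$ and are mutually orthogonal. Therefore
\begin{equation}\label{eq_loc}
\|W^*uW-P_\alpha^*W_\alpha^*uW_\alpha P_\alpha\|\le C\sigma\|u\|_\infty .
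\end{equation}

The $(b,b')$ entry of $W_\alpha^*uW_\alpha$ is $\int u_m\overline{\varphi_b}\varphi_{b'}\,dx$, where $m=k(b-b')$. Write $x=(b+b')/2+\sigma t$. Then, with $g$ and $A$ evaluated at $x$,
\[
\overline{\varphi_b}\varphi_{b'}\,dx=\frac{\sqrt{\det g}}{\pi^{n/2}}\,e^{-t\cdot gt}\exp\Big(i\sigma\,m\cdot At-\frac{m\cdot gm}{4k^2\sigma^2}\Big)dt .
\]
The last exponential is the mean of $e^{im\cdot\vartheta/(k\sigma)}$ for a Gaussian variable $\vartheta$ with mean $k\sigma^2At$ and covariance $g/2$. Put $\Gamma_\zeta(x)=\pi^{-n}e^{-G_x(\zeta)}$, with $G_x$ as in \eqref{eq_G}. We obtain the exact formula
\[
W_\alpha^*uW_\alpha=\phi^k_0(\tilde u),\qquad
\tilde u(x,\theta)=\int_{\R^{2n}}\Gamma_\zeta(x+\sigma t)\,\tau_\zeta u(x,\theta)\,d\zeta .
\]
Since $\int\Gamma_\zeta(x)\,d\zeta=1$ for every $x$,
\[
\tilde u-u=\int\Gamma_\zeta(\cdot+\sigma t)\,(\tau_\zeta u-u)\,d\zeta+\int\big(\Gamma_\zeta(\cdot+\sigma t)-\Gamma_\zeta\big)u\,d\zeta .
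\]
The function $\Gamma_\zeta$ is constant outside a fixed compact set. It and each of its derivatives are $O(e^{-c|\zeta|^2})$. Hence
\[
\|\Gamma_\zeta(\cdot+\sigma t)\|_{\mathcal F}\le Ce^{-c|\zeta|^2},\qquad
\|\Gamma_\zeta(\cdot+\sigma t)-\Gamma_\zeta\|_{\mathcal F}\le C\sigma|t|e^{-c|\zeta|^2}.
\]
Translation invariance and the triangle inequality give $\|\tau_\zeta u-u\|_{\op}\le(1+|\zeta|)\Omega_{k,\sigma}(f)$. By \eqref{eq_mult} we get $\|\tilde u-u\|_{\op}\le C\Omega_{k,\sigma}(f)$. Combine this with \eqref{eq_loc} and sum over $\alpha$.
\end{proof}

\subsection{The proof of Theorem \ref{thm_crit}}
We first count the positive eigenvalues of a Toeplitz operator. No upper bound on its symbol is needed.

\begin{lem}\label{lem_T}
Let $h\colon X\to M_N(\C)$ be smooth, self-adjoint and invertible. Put $\kappa=\gap(h)$ and $\delta=\sup|dh|$, measured in the metric \eqref{eq_G}. If $\delta\le c\kappa$, then $\Pi h\Pi$, acting on $\ker D\otimes\C^N$, has gap at least $\kappa-C\delta$ and has exactly $\pi_!([L]^{\otimes k}\otimes[h])$ positive eigenvalues.
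\end{lem}
\begin{proof}
By Lemma \ref{lem_gap}, $\|(1-\Pi)h\Pi\|\le\|[D,h]\|\le C\delta$. This gives the bound on the gap.

Let $v=\operatorname{sgn}(h)=\frac1\pi\,\mathrm{p.v.}\!\int_\R(h+iy)^{-1}dy$. Differentiating the integral gives $|dv|\le\delta/\kappa$. For $0\le a\le1$, the symbol $(1-a)h+a\kappa v$ has gap at least $\kappa$ and derivative at most $\delta$, so its Toeplitz operator is invertible. It therefore suffices to count the positive eigenvalues of $\Pi v\Pi$.

Let $p=(1+v)/2$ and $D'=pDp+(1-p)D(1-p)$. Then $\|D'-D\|\le C\delta/\kappa$, so $\|D'\xi\|\ge\|\xi\|/2$ on odd forms. Thus $\ker D'$ is even, and the nonzero eigenvalues of $D'$ have modulus at least $1/2$. Let $\Pi'$ be the projection onto $\ker D'$. We have
\[
\|(1-\Pi')\Pi\|\le2\|D'\Pi\|\le C\delta/\kappa,\qquad\|(1-\Pi)\Pi'\|\le\|D\Pi'\|\le C\delta/\kappa .
\]
So $\Pi$ maps $\ker D'$ isomorphically onto $\ker D\otimes\C^N$, and this map is close to the inclusion. The form $\langle\xi,v\xi\rangle$ is then positive definite on $\Pi(p\ker D')$ and negative definite on $\Pi((1-p)\ker D')$. Hence the number we want is $\dim(p\ker D')$. This is the index of the twisted Dirac operator $pDp$, which equals $\pi_!([L]^{\otimes k}\otimes[h])$.
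\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
Write $\Omega=\Omega_{k,\sigma}(f)$. Take a smooth probability density $\beta$ supported in the unit ball of $\R^{2n}$, and put
\[
h=\sum_\alpha\int\beta(\zeta)\,\tau_\zeta f^\alpha\,d\zeta .
\]
This is a smooth self-adjoint function on $X$, and $\|h-f\|_\infty\le\Omega$. In the rescaled coordinates, the derivative of the $\alpha$-th term is $-\int\nabla\beta(\zeta)(\tau_\zeta f^\alpha-f^\alpha)d\zeta$. So $|dh|\le C\Omega$. For small $c_0$ we get $[h]=[f]$, and Lemma \ref{lem_T} applies to $h$.

By Lemma \ref{lem_W} and Proposition \ref{prop_comp},
\[
\|\phi^k(f)-\widetilde W^*h\widetilde W\|\le C\Omega+C\sigma\|f\|_\infty+\|f-h\|_\infty\le C\Omega .
\]
The operator $\widetilde W^*h\widetilde W$ is unitarily equivalent to $\Pi h\Pi$, so its gap is at least $\gap(f)-C\Omega$. If $c_0$ is small, every operator on the segment from it to $\phi^k(f)$ has gap at least $\gap(f)/2$. The number of positive eigenvalues is constant along this segment.
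\end{proof}

\section{An application: explicit thresholds and rough symbols}\label{sec_app}

We now estimate $\Omega_{k,\sigma}(f)$. In each case we also estimate $R_k(f)$. By Lemma \ref{lem_tail} and the gap in Theorem \ref{thm_crit}, the conclusions then hold for $\phi^k_{\mathcal U}$ as well.

\subsection{Norm estimates}
Part (2) of the next lemma is an estimate of Calder\'on--Vaillancourt type; compare \cite{CV,Bo} for the continuum theory.

\begin{lem}\label{lem_norm}
Let $u$ be a bounded continuous function on $\R^n\times T^n$. Let $\lambda\ge1$ and $2\le p\le\infty$.
\begin{enumerate}
\item If $u_m=0$ for $|m|>\lambda$, then $\|u\|_k\le C\lambda^{n/2}\sup_x\|u(x,\cdot)\|_{L^2}$.
\item If all frequencies of $u$ have length at most $\lambda$, and $\sqrt k\le\lambda\le k$, then
\[
\|u\|_{\op}\le Ck^{n/2}(\lambda/k)^{n-2n/p}\|u\|_{L^p}.
\]
\item If all frequencies of $u$ have length at most $\lambda$, and $\lambda\ge rk$, then
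\[
\Big(\sum_{y\in U_\alpha\cap\frac1{2k}\Z^n}\|u(y,\cdot)\|_{L^2}^2\Big)^{1/2}\le Ck^{n/2}(\lambda/k)^{n/p}\|u\|_{L^p}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) The bound on $\|u\|_\infty$ is the Cauchy--Schwarz inequality. Divide the lattice into cubes of side $\lambda/k$. Each block row and each block column of $\phi^k_0(u)$ contains $O(1)$ nonzero blocks. A block involves $O(\lambda^n)$ midpoints, so Parseval's identity bounds its Hilbert--Schmidt norm as claimed. The same applies to the translates of $u$.

(2) For a function $w$ on $\R^{2n}$, let $\Op(w)$ be the Weyl operator on $L^2(\R^n)$ with kernel
\[
\Big(\frac k{2\pi}\Big)^n\int_{\R^n}e^{-ik(b-b')\cdot\theta}\,w\Big(\frac{b+b'}2,\theta\Big)d\theta .
\]
Its Hilbert--Schmidt norm is at most $Ck^{n/2}\|w\|_{L^2(\R^{2n})}$, and \eqref{eq_mult} holds for its operator norm by the same proof. The operator $\Op(u)$ is the direct integral of the matrices $\phi^k_0(u(\cdot+y,\cdot))$ over $y\in\R^n/\frac1k\Z^n$. Their entries are continuous in $y$, so $\|u\|_{\op}=\|\Op(u)\|$.

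Put $\delta=\lambda/k$. Let $\chi_j=\chi(\cdot/\delta-j)$, $j\in\Z^n$, be a partition of unity with $\chi\in C_c^\infty(\R^n)$. Suppose that the $\theta$-frequencies of $w$ are at most $2\lambda$. Then the kernel of $\Op(\chi_j(x)w)$ is supported within $C\delta$ of $(\delta j,\delta j)$, and so
\[
\|\Op(w)\|\le C\sup_j\|\Op(\chi_j(x)w)\| .
\]
Conjugation by the Fourier transform gives the same statement with $x$ and $\theta$ exchanged.

Take a strictly positive Schwartz function $\eta$ with frequencies in the unit ball, and put $\eta_j=\eta(\cdot/\delta-j)$. The norm $\|\chi_j/\eta_j\|_{\mathcal F}$ is a constant. Since $1/\delta\le\lambda$, the $x$-frequencies of $\eta_j(x)u$ are at most $2\lambda$. Hence
\begin{align*}
\|\Op(u)\|&\le C\sup_j\|\Op(\chi_j(x)u)\|\le C\sup_j\|\Op(\eta_j(x)u)\|\\
&\le C\sup_{j,l}\|\Op(\chi_l(\theta)\eta_j(x)u)\|\le Ck^{n/2}\delta^{n-2n/p}\|u\|_{L^p}.
\end{align*}
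The last step uses the Hilbert--Schmidt bound and H\"older's inequality.

(3) The case $p=\infty$ is clear. For $p<\infty$, write $u$ as its convolution in $x$ with $\lambda^n\eta'(\lambda\,\cdot)$, where $\eta'$ is a fixed Schwartz function. The points $y$ are $c/\lambda$-separated, so Jensen's inequality gives $\sum_y\|u(y,\cdot)\|_{L^p}^p\le C\lambda^n\|u\|_{L^p}^p$. Now apply H\"older's inequality to the $O(k^n)$ points $y$.
\end{proof}

\subsection{The proof of Theorem \ref{thm_main}}
\begin{proof}[Proof under condition {\rm(1)}]
Summing Lemma \ref{lem_norm} (1) over dyadic shells in $m$ gives, for $s>n/2$,
\begin{equation}\label{eq_Hs}
\|u\|_k\le C\sup_x\|u(x,\cdot)\|_{H^s}.
\end{equation}
Put $Q=\|f\|_{(s+1)}$ and $P=Q+\|\partial_xf\|_{(s)}$. By \eqref{eq_Hs},
\[
\Omega_{k,\sigma}(f)\le C\big(\sigma P+Q/(k\sigma)\big).
\]
Choose $\sigma=\sqrt{Q/(kP)}\le k^{-1/2}$. Then $\Omega_{k,\sigma}(f)\le C\sqrt{PQ/k}$. Also $R_k(f)\le Ck^{n/2-s-1}Q\le C\sqrt{PQ/k}$. So Theorem \ref{thm_crit} applies if $c$ is small.
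\end{proof}

\begin{proof}[Proof under condition {\rm(2)}]
Take $\sigma=k^{-1/2}$. For $|\zeta|\le1$, Bernstein's inequality gives
\[
\sigma\|\Delta_\lambda f^\alpha\|_\infty+\|(\tau_\zeta-1)\Delta_\lambda f^\alpha\|_\infty\le C\min(1,\lambda/\sqrt k)\,\lambda^{-s}\|f\|_{\mathcal C^s}.
\]
For $\lambda\le k$, use Lemma \ref{lem_norm} (2) with $p=\infty$ and frequency bound $\max(\lambda,\sqrt k)$. For $\lambda>k$, use Lemma \ref{lem_norm} (1). We get
\[
\Omega_{k,\sigma}(f)\le C\|f\|_{\mathcal C^s}\Big(\sum_{\lambda\le\sqrt k}\frac{\lambda^{1-s}}{k^{1/2}}+\sum_{\sqrt k<\lambda\le k}\frac{\lambda^{n-s}}{k^{n/2}}+\sum_{\lambda>k}\lambda^{n/2-s}\Big).
\]
Each of the three dyadic sums is $O(\varepsilon_s(k))$. For the first, note that $s\le1$ forces $n=1$, and that then $k^{-s/2}\le k^{1/2-s}$. For the second, note that $k^{-n/2}\log k=O(k^{-1/2})$ if $n\ge2$. Finally, only the pieces with $\lambda>rk$ contribute to $R_k$, so
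\begin{equation}\label{eq_R}
R_k(f)\le Ck^{n/2-s}\|f\|_{\mathcal C^s}.
\end{equation}
Theorem \ref{thm_crit} now applies.
\end{proof}

We record one more consequence of Lemma \ref{lem_norm}. If we treat all frequencies up to $\sqrt k$ as a single piece and sum the others as above, we obtain
\begin{equation}\label{eq_CV}
\|u\|_k\le C\big(\|u\|_\infty+k^{-(n+1)/2}\|u\|_{C^{n+1}}\big).
\end{equation}

\subsection{The admissible classes}
\begin{proof}[Proof of the ``if'' parts of Theorem \ref{thm_reg}]
Part (1) follows from Theorem \ref{thm_main}.

For (2), take $n/2<s'<s$. By interpolation, the compactly supported map $x\mapsto f^\alpha(x,\cdot)$ is continuous into $H^{s'}$. So $\Omega_{k,k^{-1/2}}(f)\to0$ by \eqref{eq_Hs}. Also $R_k(f)=O(k^{n/2-s})$, and Theorem \ref{thm_crit} applies.

For (3), the Sobolev embeddings reduce us to two cases:
\[
\text{(a) }\ 2\le p<4,\ s=2n/p;\qquad\qquad\text{(b) }\ 4<p<\infty,\ s=n/2 .
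\]
We claim that in both cases, for large $k$ and all $u\in H^{s,p}(X)$,
\begin{equation}\label{eq_Sob}
\|\phi^k(u)\|+R_k(u)\le C\big(k^{s/2}\|u\|_{L^p}+\|u\|_{H^{s,p}}\big).
\end{equation}
Split each $u^\alpha$ into three ranges of frequencies.
\begin{itemize}
\item By Lemma \ref{lem_norm} (2), the part with $\lambda\le\sqrt k$ contributes at most $Ck^{n/p}\|u\|_{L^p}$, and $n/p\le s/2$.
\item A piece with $\sqrt k<\lambda\le rk$ contributes at most $C\|u\|_{H^{s,p}}$ times $k^{n/2}(\lambda/k)^{n-2n/p}\lambda^{-s}$. This factor is $(\sqrt k/\lambda)^{4n/p-n}$ in case (a) and $(\lambda/k)^{n/2-2n/p}$ in case (b). Both exponents are positive, so the sum is bounded.
\item For a piece with $\lambda>rk$, Lemma \ref{lem_norm} (3) bounds both the Hilbert--Schmidt norm of its contribution to $\phi^k(u)$ and its contribution to $R_k(u)$. The bound is $Ck^{n/2-s}(k/\lambda)^{s-n/p}\|u\|_{H^{s,p}}$, and the sum is again bounded.
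\end{itemize}
This proves \eqref{eq_Sob}.

Now let $f\in H^{s,p}$ be self-adjoint with $\gap(f)>0$. Choose real $\chi_\alpha\in C_c^\infty(U_\alpha)$ equal to $1$ on $\supp\rho_\alpha$, and put
\[
F_k=\sum_\alpha\chi_\alpha\sum_{\lambda\le\sqrt k}\Delta_\lambda f^\alpha .
\]
Since $\lambda^s\|\Delta_\lambda f^\alpha\|_{L^p}\to0$, Bernstein's inequality gives $\|\Delta_\lambda f^\alpha\|_\infty\to0$. Therefore
\[
k^{s/2}\|f-F_k\|_{L^p}+\|f-F_k\|_{H^{s,p}}\to0,\qquad\|F_k\|_{C^l}=o(k^{l/2})\quad(l\ge1).
\]
For $z\in X$, the mean of $|f-F_k(z)|$ over the ball of radius $k^{-1/2}$ around $z$, in a fixed metric, is at most
\[
Ck^{n/p}\|f-F_k\|_{L^p}+Ck^{-1/2}\|F_k\|_{C^1}=o(1).
\]
So $\gap(F_k)\ge\gap(f)-o(1)$, and $[F_k]=[f]$ for large $k$. By \eqref{eq_CV}, $\Omega_{k,k^{-1/2}}(F_k)\to0$. Hence Theorem \ref{thm_crit} applies to $F_k$ at level $k$. By \eqref{eq_Sob} and \eqref{eq_R}, both $\|\phi^k(f-F_k)\|$ and $R_k(f)$ tend to zero. This proves \eqref{eq_index} for $f$.
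\end{proof}

\section{Optimality}\label{sec_opt}

All the symbols in this section are constant away from the fibers over $V$. We work in the corresponding chart. After a lattice translation, its origin is a point of $B_k$ within $O(1/k)$ of a fixed point of $V$. The arguments apply equally to $\phi^k$ and to $\phi^k_{\mathcal U}$. To pass to a larger matrix size, add an identity block and use Fact \ref{fact_dim}.

\subsection{An eigenvalue inside a small gap}
The first example is modelled on the Landau levels of a multiband Hamiltonian, which can enter a gap between the classical bands. For $0<t\le1$ and $z\in\C$ put
\[
H(t,z)=\begin{pmatrix}t&z&0\\ \bar z&t&z\\0&\bar z&-t/2\end{pmatrix}.
\]
Its determinant is $-t(t^2+|z|^2)/2$, and its cofactors are $O(t^2+|z|^2)$. So $\gap H(t,z)\ge c_1t$ for all $z$, with a constant $0<c_1\le1$.

On the other hand, let $a=(y+\partial_y)/\sqrt2$ and $\gamma(y)=e^{-y^2/2}$. Then $a\gamma=0$ and $aa^*\gamma=\gamma$. If we substitute $ta^*$ for $z$ and $ta$ for $\bar z$ in $H(t,z)$, the resulting operator annihilates
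\[
\Xi=(-a^*\gamma,\ \gamma,\ 0).
\]

\begin{proof}[Proof of Theorem \ref{thm_sharp} for {\rm(1)}, and for {\rm(2)} with $s\ge(n+1)/2$]
Take $\chi\in C_c^\infty(V;[0,1])$ equal to $1$ on a fixed neighborhood of the origin. For a smooth function $z(x,\theta)$, put
\[
F=\begin{pmatrix}\chi H(t,z)&1-\chi\\1-\chi&-\chi H(t,z)\end{pmatrix}\colon X\to M_6(\C).
\]
The matrix $F^2$ is block diagonal with blocks $\chi^2H^2+(1-\chi)^2$. Hence $\gap(F)\ge c_1t/2$.

Suppose that $\|\phi^k(F)\xi\|<\frac14c_1t\|\xi\|$ for some vector $\xi$. Then $\phi^k(F)$ has an eigenvalue in $(-c_1t/4,c_1t/4)$. The two symbols $F\pm c_1t/4$ have the same class and have gap at least $c_1t/4$, but their lattice operators have different numbers of positive eigenvalues. So one of them, call it $f$, violates \eqref{eq_index}.

Let $M\ge1$ and $k\ge M$, and take
\[
t=\sqrt{M/k},\qquad z=(\sin Mx_1+i\sin\theta_1)/\sqrt2 .
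\]
The operator $\phi^k(F)$ couples only nearest neighbors in the $x_1$ direction. On the $x_1$-axis use the variable $y=tkx_1$, in which the lattice spacing is $t$. Then $\sin Mx_1$ acts as multiplication by $\sin ty$, and $i\sin\theta_1$ acts as
\[
w(y)\mapsto\tfrac12\big(w(y-t)-w(y+t)\big).
\]
On Schwartz functions, $z$ and $\bar z$ therefore act as $ta^*$ and $ta$, up to $t^3$ times a uniformly rapidly decreasing function. Let $\xi$ be the restriction of $(\Xi,0)$ to the lattice points of this axis, truncated to a fixed interval inside the region where $\chi=1$. The truncation error is $O(e^{-c/t^2})$, so $\|\phi^k(F)\xi\|\le Ct^3\|\xi\|$. For $k\ge CM$ we obtain a symbol $f$ that violates \eqref{eq_index} and satisfies
\[
\|f\|_{(s+1)}\le C,\qquad\|\partial_xf\|_{(s)}\le CM,\qquad k\gap(f)^2\ge cM .
\]
This proves the claim for condition (1), for every such $M$. For $M=1$ we have $\|f\|_{\mathcal C^s}\le C$ and $\gap(f)\ge ck^{-1/2}$. This proves the claim for condition (2) when $s\ge(n+1)/2$, unless $n=s=1$.

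If $n=s=1$, put $\ell(x)=\sum_{\lambda\le k^{1/4}}\lambda^{-1}\sin\lambda x$, where $\lambda$ is dyadic. These functions are bounded in $\mathcal C^1$, and $\ell'(0)\asymp\log k$. Take
\[
z=(\ell(x)+i\ell(\theta))/\sqrt2,\qquad t=\ell'(0)/\sqrt k,\qquad y=\sqrt k\,x .
\]
By Taylor's formula, $z$ and $\bar z$ act as $ta^*$ and $ta$ up to $O(\sum_\lambda\lambda^2k^{-3/2})=O(1/k)=o(t)$. The same argument gives $f$ with $\|f\|_{\mathcal C^1}\le C$ and $\gap(f)\ge ck^{-1/2}\log k$.
\end{proof}

\subsection{Positive symbols with a negative eigenvalue}
For a positive scalar symbol, Fact \ref{fact_dim} shows that \eqref{eq_index} says exactly that $\phi^k(f)$ is positive definite. We now construct small symbols whose lattice operators are large.

\begin{lem}\label{lem_bumps}
For large $k$ there are smooth real functions $h_k$ and $h'_k$ on $X$ such that $\phi^k(h_k)$ and $\phi^k(h_k')$ each have an eigenvalue at most $-3$, and
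\begin{gather*}
\|h_k\|_{C^l}\le C_lk^{l-n/2}\quad(l=0,1,2,\dots),\\
\|h'_k\|_\infty+\|h_k'\|_{H^{n/2,4}}+\|h_k'\|_{(n/2)}\to0\quad(k\to\infty).
\end{gather*}
\end{lem}
\begin{proof}
Put $q=\lceil\sqrt k\rceil$ and write $w=(x,\theta)$. Take a smooth $\beta\ge0$ on $\R^{2n}$, supported in the ball of radius $1/5$, with $\beta(0)>0$. Put $u(w)=\beta(kw/q)$. For $|b|,|b'|\le ck^{-1/2}$, the entry $\phi^k_0(u)(b,b')$ has real part at least $ck^{-n/2}$. There are at least $ck^{n/2}$ such sites, so $\|\phi^k_0(u)\|\ge c$.

Fix a small $r_1>0$. For $\nu=(\nu',\nu'')\in\Z^n\times\Z^n$ with $0<|\nu|\le r_1\sqrt k$, put
\[
\mathbf e_\nu=e^{iq(\nu'\cdot\theta-\nu''\cdot x)},\qquad u^{(\nu)}(w)=\mathbf e_\nu(w)\,u\big(w-q\nu/(2k)\big).
\]
The functions $u^{(\nu)}$ are supported over $V$. Their supports are disjoint and have volume $O(k^{-n})$. Their derivatives of order $l$ are $O((q|\nu|)^l)$. The matrix $\phi^k_0(\mathbf e_\nu)$ is a shift times a diagonal phase, so it is unitary. Comparing entries in \eqref{eq_local} gives
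\[
\phi^k_0(u^{(\nu)})=\phi^k_0(\mathbf e_\nu)\,\phi^k_0(u).
\]
Let $c_\nu\ge0$ and $h=\sum_\nu\pm c_\nu u^{(\nu)}$. For any vector $\xi$, the mean of $\|\phi^k_0(h)\xi\|^2$ over all choices of signs is $\sum_\nu c_\nu^2\,\|\phi^k_0(u)\xi\|^2$. So for some choice of signs,
\[
\|\phi^k_0(h)\|\ge c\Big(\sum_\nu c_\nu^2\Big)^{1/2}.
\]

We will take $\sum c_\nu^2\asymp1$. The $m$-th Fourier coefficient of $u^{(\nu)}$ decreases rapidly in $|m-q\nu'|/\sqrt k$, and $q|\nu'|\le rk/2$ if $r_1$ is small. So $R_k(h)\to0$, and $\|\phi^k(h)\|\ge c$ by Lemma \ref{lem_tail}. Hence a bounded real multiple of the real or the imaginary part of $h$ has a lattice operator with an eigenvalue at most $-3$. It remains to choose $c_\nu$ and to estimate the norms of $h$.

For $h_k$, take $c_\nu=k^{-n/2}$. The bounds follow from $q|\nu|\le k$.

For $h_k'$, take $c_\nu=|\nu|^{-n}(\log k)^{-1/2}$. Then $\|h\|_\infty\to0$. Disjointness of the supports gives
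\[
\|h\|_{H^{l,4}}^4\le Ck^{-n}\sum_\nu c_\nu^4(q|\nu|)^{4l}
\]
for integers $l\ge0$ and arbitrary coefficients. By complex interpolation this holds for all real $l\ge0$. For $l=n/2$ the right side is at most $C(\log k)^{-2}\sum_\nu|\nu|^{-2n}\le C/\log k$.

Finally, only one value of $\nu'$ contributes on a given fiber, and the $\theta$-derivatives of $u^{(\nu)}$ of order $l$ are $O(q^l(1+|\nu'|)^l)$. Interpolating again,
\[
\|h(x,\cdot)\|^2_{H^{n/2}}\le Ck^{-n/2}q^n(1+|\nu'|)^n\sum_{\nu''}c_\nu^2\le C/\log k .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm_sharp}]
Let $n/2<s<(n+1)/2$ and $f=1+h_k$. For large $k$ we have $f\ge1/2$ and $\|f\|_{\mathcal C^s}\le Ck^{s-n/2}=C/\varepsilon_s(k)$. But $\phi^k(f)$ has a negative eigenvalue.
\end{proof}

\begin{proof}[Proof of the ``only if'' parts of Theorem \ref{thm_reg}]
By \eqref{eq_CV} and \eqref{eq_R}, there is $C_0\ge1$ such that $\limsup_k\|\phi^k(u)\|\le C_0\|u\|_\infty$ for every smooth $u$. Also, each $\phi^k$ is continuous in the supremum norm. So we can choose $k_1,k_2,\dots$ successively, with $k_{j+1}\ge2k_j$, such that $\sum_j\|h_{k_j}\|_\infty\le1/(4C_0)$ and, for every $j$,
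\[
\Big\|\phi^{k_j}\Big(\sum_{i<j}h_{k_i}\Big)\Big\|\le\frac12,\qquad
\Big\|\phi^{k_j}\Big(\sum_{i>j}h_{k_i}\Big)\Big\|\le\frac12 .
\]
Then $f=1+\sum_jh_{k_j}$ is continuous and $f\ge3/4$, while every $\phi^{k_j}(f)$ has an eigenvalue at most $-1$. So \eqref{eq_index} fails for infinitely many $k$. By Subsection \ref{sub_spaces}, $f\in\mathcal C^{n/2}$. This proves (1). It also proves (3) for $s<n/2$, because then $\mathcal C^{n/2}\subset H^{s,p}$.

Repeat the construction with $h'_k$. Choose the $k_j$ so that the series also converges in $H^{n/2,4}$ and in the norm $\|\cdot\|_{(n/2)}$. This proves (2), and the case $(s,p)=(n/2,4)$ of (3).
\end{proof}

\end{document}
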